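\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{\mathord{\upharpoonright}}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\nacc}{nacc}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Col}{Col}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Powers of productively Lindel\"of spaces]{Countable powers of productively Lindel\"of spaces}
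\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Michael asked whether a productively Lindel\"of space must have a Lindel\"of
countable power, and Alster asked whether it must have the covering property
now named after him. We prove that, relative to a strongly compact cardinal,
both questions are independent of ZFC, even in the presence of the Continuum
Hypothesis. Positive answers require large cardinals.
\end{abstract}

\maketitle

\section{The problems of Michael and Alster}

The one fact we need about collapsing large cardinals is proved in the appendix.

\begin{defn}
Call a space $X$ \emph{productively Lindel\"of} when $X\times Y$ is Lindel\"of for all
Lindel\"of $Y$, and \emph{powerfully Lindel\"of} when $X^\omega$ is Lindel\"of.
\end{defn}

\begin{prob}[Michael, see \cite{Alster}]\label{michael}
Must a productively Lindel\"of space be powerfully Lindel\"of?
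\end{prob}

\begin{defn}
An \emph{Alster cover} of $X$ is a family of $G_\delta$ sets such that every compact
subset of $X$ lies inside a single member of the family. The space $X$ is \emph{Alster}
if all of its Alster covers have countable subcovers.
\end{defn}

\begin{lem}[Alster \cite{Alster}]\label{alster}
Every Alster space is productively Lindel\"of and powerfully Lindel\"of.
Under the Continuum Hypothesis (CH), every productively Lindel\"of $T_3$ space of weight
at most $\aleph_1$ is Alster.
\end{lem}

\begin{prob}[Alster \cite{Alster}]\label{alsterprob}
Must a productively Lindel\"of $T_3$ space be Alster?
\end{prob}

Assuming CH, Tall and Tsaban \cite[Theorem 1.4]{TT} answered Problem \ref{michael}
positively for sequential $T_3$ spaces, and they asked whether sequentiality can be dropped.
Still under CH, Burton and Tall \cite{BT} settled the case where $X^\omega$ has Lindel\"of
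number at most $\aleph_1$, and Medini and Zdomskyy \cite{MZ} replaced ``sequential'' by
``countably tight''. Recently, Fernandes and Mezabarba \cite{FM} found a model of
$\fc=\aleph_2$ in which the space of irrationals is productively Lindel\"of. In that model,
the irrationals give a negative answer to Problem \ref{alsterprob}, but they are of course
powerfully Lindel\"of. To our knowledge, neither answer to Problem \ref{michael} was known to be
consistent. We show that both are.

\begin{thm}\label{main}
\mbox{}
\begin{enumerate}
\item After the L\'evy collapse of a strongly compact cardinal to $\aleph_2$, CH holds,
every productively Lindel\"of space is powerfully Lindel\"of, and every productively
Lindel\"of $T_3$ space is Alster.
\item If CH and $\square(\aleph_2)$ hold (for example, if $V=L$), then there is a
zero-dimensional productively Lindel\"of $T_3$ space, of weight $\aleph_2$ and character
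$\aleph_1$, which is not powerfully Lindel\"of, and hence not Alster.
\item If every productively Lindel\"of $T_3$ space is powerfully Lindel\"of, then there is
an inner model with a measurable cardinal.
\end{enumerate}
\end{thm}

The three parts are proved in Theorem \ref{positive}, Corollary \ref{chcor} and
Corollary \ref{measurable}, respectively. By (1), it is consistent that the Tall--Tsaban theorem holds with no
restriction on the space. By (2), CH alone does not suffice for this. Indeed, neither Alster's
bound on the weight nor the Medini--Zdomskyy bound on the tightness can be raised to the
next cardinal.

\section{Applications of countably closed forcing}

\begin{defn}
In inning $i<\omega$ of the \emph{Menger game} on $X$, player ONE chooses an open cover
$\cU_i$ of $X$, and player TWO chooses a finite subfamily of $\cU_i$. TWO wins if the
chosen subfamilies together cover $X$. The space $X$ is \emph{Menger} if such subfamilies exist
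for every sequence $\{\cU_i\}_{i<\omega}$ given in advance.
\end{defn}

Hurewicz \cite{Hurewicz} proved that ONE has no winning strategy in the Menger game on a Menger
space.\footnote{See \cite{SzT} for a modern proof.} Alster spaces are Menger \cite{AT,TT}.

For the next three lemmas, fix a Lindel\"of $T_3$ space $X$ and an Alster cover $\cG$ of $X$.
Fix also a base $\cB$ of cozero sets, closed under finite unions, with $|\cB|\le w(X)+\aleph_0$.

\begin{defn}
A subset of $X$ is \emph{small} if countably many members of $\cG$ cover it, and
\emph{large} otherwise. Let $S$ be the set of all sequences $s(0)\sub s(1)\sub\cdots$ of
members of $\cB$ with union $X$. For a partial function $f$ from $S$ to $\omega$, let
$$X[f]=\{x\in X : x\in s(f(s))\text{ for all }s\in\dom f\}.$$
The function $f$ is \emph{admissible} if $X[f\rest c]$ is large for each countable $c\sub\dom f$.
\end{defn}

The following lemma is close to the characterization of regular Alster spaces by filters,
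due to Fernandes, Pinto and Rocha \cite{FPR}.

\begin{lem}\label{nototal}
No admissible function has domain $S$.
\end{lem}
\begin{proof}
Let $f\colon S\to\omega$, and put $C=\bigcap_{s\in S}\overline{s(f(s))}$.
Let $\cU$ be a family of open sets covering $C$. As $X$ is regular and Lindel\"of, it is covered
by sets $B_0,B_1,\dots\in\cB$ such that, for each $i$, either $\overline{B_i}$ is included in a
member of $\cU$, or $\overline{B_i}$ is disjoint from $\overline{s_i(f(s_i))}$ for some $s_i\in S$.
Define $t\in S$ by $t(n)=B_0\cup\dots\cup B_n$. Let $c$ be the finite set consisting of $t$ and
of the sequences $s_i$, for those $i\le f(t)$ where the second alternative holds.
Then $\bigcap_{s\in c}\overline{s(f(s))}$ is covered by finitely many members of $\cU$, and it
includes both $C$ and $X[f\rest c]$.

It follows that $C$ is compact, and that each open set including $C$ includes $X[f\rest c]$ for some
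finite $c$. Take $G\in\cG$ with $C\sub G$. As $G$ is $G_\delta$, it includes $X[f\rest c]$ for
some countable $c$. Thus, $f$ is not admissible.
\end{proof}

If $f\colon S\to\omega$ belongs to a countably closed forcing extension, then its countable
restrictions belong to the ground model. Hence it makes sense to ask whether $f$ is admissible,
with $S$ and the notion of largeness taken from the ground model. In the next proof we build a strategy
from forcing conditions, as Scheepers and Tall \cite{ST} did in their study of
indestructible Lindel\"of spaces.

\begin{lem}\label{descent}
If $X$ is Menger, then no countably closed forcing adds an admissible function with domain $S$.
\end{lem}
\begin{proof}
Assume that $p_0$ forces that $\dot f\colon S\to\omega$ is admissible. For $p\le p_0$ and a ground
model set $A\sub X$, call the pair $(p,A)$ \emph{good} if $p$ forces that $A\cap X[\dot f\rest c]$
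is large for all countable $c\sub S$. The pair $(p_0,X)$ is good.

We claim that for each good pair $(p,A)$, there is $s\in S$ such that
\begin{equation}\label{move}
\text{for each $n$, there is $q\le p$ such that $(q,A\sm s(n))$ is good.}
\end{equation}
If not, then there is $g\colon S\to\omega$ in the ground model such that, for each $s\in S$, the
condition $p$ forces that $\bigl(A\sm s(g(s))\bigr)\cap X[\dot f\rest c_s]$ is small for some countable
$c_s\sub S$. Let $b\sub S$ be countable. In an extension by a generic filter containing $p$,
let $c=\bigcup_{s\in b}c_s$. The set $A\cap X[f\rest c]$ is large, and its part outside
$X[g\rest b]$ is small. Thus, $X[g\rest b]$ is large. This shows that $g$ is admissible,
contrary to Lemma \ref{nototal}.

Define a strategy for ONE as follows. At the start of inning $i$, ONE has a good pair $(p_i,A_i)$,
where $A_0=X$. She takes $s_i\in S$ satisfying \eqref{move} for this pair, and plays
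$\{s_i(n):n<\omega\}$. Let $n_i$ be minimal such that $s_i(n_i)$ includes all sets in the reply of TWO.
ONE puts $A_{i+1}=A_i\sm s_i(n_i)$, and picks $p_{i+1}\le p_i$ such that $(p_{i+1},A_{i+1})$ is good.

By Hurewicz's theorem, ONE loses some play in which she follows this strategy. For this play,
the sequence $t(i)=s_0(n_0)\cup\dots\cup s_i(n_i)$ belongs to $S$. Take a condition $q$ below all
the conditions in the play, and a number $i$, such that $q$ forces $\dot f(t)=i$.
Then $(q,A_{i+1})$ is good, although $A_{i+1}\cap t(i)=\emptyset$. This is a contradiction.
\end{proof}

\begin{lem}\label{local}
Assume CH, and let $X$ be productively Lindel\"of. Then $X$ is Menger. If, in addition, $X$ is large, then each
$a\sub S$ with $|a|\le\aleph_1$ is the domain of an admissible function.
\end{lem}
\begin{proof}
Let $a\sub S$, $|a|\le\aleph_1$. For $s\in a$ and $n<\omega$, choose a continuous function from $X$ to
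$[0,1]$ with cozero set $s(n)$. Together, these functions define a continuous map $\pi$ from $X$ onto a
subspace $Y$ of $[0,1]^{a\times\omega}$. Each set $s'(n)=\pi[s(n)]$ is open in $Y$, and its preimage is $s(n)$.
The space $Y$ is productively Lindel\"of, so it is Alster by Lemma \ref{alster}.

Given open covers $\cU_i$ of $X$, choose $s_i\in S$ such that each $s_i(n)$ is covered by finitely
many members of $\cU_i$, and take $a=\{s_i:i<\omega\}$. As $Y$ is Menger, there are $n_i$ with
$Y=\bigcup_i s_i'(n_i)$, and then $X=\bigcup_i s_i(n_i)$. Thus, $X$ is Menger.

Now let $a$ be arbitrary, and assume that for each $f\colon a\to\omega$ there is a countable $c_f\sub a$
such that $X[f\rest c_f]$ is small. Every compact subset of $Y$ is included in
$\bigcap_{s\in a}s'(f(s))$ for some $f$. Hence the sets $\bigcap_{s\in c_f}s'(f(s))$ form an Alster
cover of $Y$. Countably many of them cover $Y$, and their preimages are small. Thus, $X$ is small.
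\end{proof}

\begin{thm}\label{positive}
If $\kappa$ is strongly compact, then $\Col(\omega_1,{<}\kappa)$ forces that CH holds, that all productively
Lindel\"of $T_3$ spaces are Alster, and that all productively Lindel\"of spaces are powerfully Lindel\"of.
If $\kappa$ is weakly compact, then the same is true for spaces of weight at most $\aleph_2$.
\end{thm}
\begin{proof}
Work in the extension, where CH holds and $\kappa=\aleph_2$. Assume that $X$ is productively
Lindel\"of and $T_3$, and that $\cG$ is an Alster cover of $X$ with no countable subcover. Then $X$ is large.
Note that if $w(X)\le\aleph_2$, then $|S|\le\aleph_2^{\aleph_0}=\aleph_2$.
Let $\cH$ be the family of all countable admissible functions. By Lemma \ref{local}, the hypothesis of
Proposition \ref{collapse} is satisfied. Thus, some countably closed forcing adds an admissible function
with domain $S$. As $X$ is Menger, this contradicts Lemma \ref{descent}.

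In particular, the $T_3$ spaces in question are powerfully Lindel\"of. Medini and Zdomskyy
\cite[Theorem 6.2]{MZ} proved that if Problem \ref{michael} has a counterexample of weight at most an
infinite cardinal $\lambda$, with no separation axioms assumed, then it has a $T_3$ counterexample of weight at most $\lambda$.
This completes the proof.
\end{proof}

A space is \emph{indestructibly productively Lindel\"of} if each countably closed forcing forces it to be
productively Lindel\"of. The following ZFC result answers \cite[Problem 3.3]{TT} for $T_3$
spaces.\footnote{The second assertion was announced, as joint work with Aurichi, in the abstract of a talk by Tall
in the 2008--09 Fields Institute set theory program. It was later posed as a problem in \cite{TT}.}

\begin{cor}
A $T_3$ space which is Alster in some countably closed forcing extension is Alster.
In particular, indestructibly productively Lindel\"of $T_3$ spaces are Alster.
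\end{cor}
\begin{proof}
The space $X$ is Lindel\"of and Menger in the extension, and hence in the ground model. Let $\cG$ be an Alster
cover of $X$ in the ground model. By Lemma \ref{descent}, for each $f\colon S\to\omega$ in the extension there is a
countable $c_f$ such that $X[f\rest c_f]$ is small. In the extension, these small sets form an Alster cover,
so countably many members of $\cG$ cover $X$. This countable subcover is in the ground model.
For the second assertion, collapse $w(X)+\fc$ to $\aleph_1$ with countable conditions, and apply Lemma \ref{alster}.
\end{proof}

Our argument depends on CH through Alster's lemma. It does not decide whether CH is needed
in the Tall--Tsaban theorem, nor the following.

\begin{prob}
Is a positive answer to Problem \ref{michael} consistent with the negation of CH?
\end{prob}

\section{Increasing unions of zero-sets}

Our counterexamples come from the following criterion.

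\begin{lem}\label{criterion}
Let $\kappa>\fc$ be regular. Let a compact $T_2$ space $K$ be the union of an increasing sequence
$\{Z_\alpha\}_{\alpha<\kappa}$ of zero-sets, all different from $K$. Call a subset of $K$ \emph{bounded} if
it is included in some $Z_\alpha$. Assume that $X_0,X_1,\dots$ are subspaces of $K$ such that:
\begin{enumerate}
\item[(a)] $\bigcap_k X_k=\emptyset$;
\item[(b)] $X_k\cap Z_\alpha$ is productively Lindel\"of, for all $k$ and $\alpha$; and
\item[(c)] each $X_k$ meets every unbounded Lindel\"of subspace of $K$.
\end{enumerate}
Then the topological sum $\bigoplus_k X_k$ is productively Lindel\"of, but not powerfully Lindel\"of.
\end{lem}
\begin{proof}
Let $Y$ be Lindel\"of, and let $\cU$ be a family of open subsets of $K\times Y$ covering $X_k\times Y$.
As $K\times Y$ is Lindel\"of, so is the projection $L$ of the closed set $(K\times Y)\sm\bigcup\cU$ to $K$.
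Since $L$ is disjoint from $X_k$, there is by (c) an $\alpha$ with $L\sub Z_\alpha$. Thus, $\cU$ covers
$$\bigl((K\sm Z_\alpha)\times Y\bigr)\cup\bigl((X_k\cap Z_\alpha)\times Y\bigr).$$
This set includes $X_k\times Y$, and it is Lindel\"of, by (b) and the $\sigma$-compactness of $K\sm Z_\alpha$.
Hence each $X_k$ is productively Lindel\"of, and so is their sum.

The product $\prod_k X_k$ is closed in $(\bigoplus_k X_k)^\omega$, so it remains to show that it is not Lindel\"of.
By (a), it is covered by the open sets
$$W(f,n)=\Bigl\{x\in\prod_k X_k : f(x_0)\neq f(x_n)\Bigr\},$$
where $f\colon K\to\mathbb{R}$ is continuous and $n<\omega$. Countably many such functions $f$ define a map from
$K$ to $\mathbb{R}^\omega$. As $\kappa>\fc$ is regular, one of the fibers of this map is unbounded.
This fiber is compact, so it contains a point $x_k\in X_k$ for each $k$. The point $(x_k)_{k<\omega}$
is in no set $W(f,n)$ with $f$ among the given functions.
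\end{proof}

\section{Spaces from square sequences}

\begin{defn}
For a set $C$ of ordinals, let $\acc(C)=\{\xi\in C:\sup(C\cap\xi)=\xi>0\}$ and $\nacc(C)=C\sm\acc(C)$.
A sequence $\{C_\delta\}_{\delta<\kappa}$ is \emph{coherent} if $C_0=\emptyset$, $C_{\alpha+1}=\{\alpha\}$,
$C_\delta$ is closed and unbounded in $\delta$ for limit $\delta$, and $C_\xi=C_\delta\cap\xi$ whenever
$\xi\in\acc(C_\delta)$.

The principle $\square(\kappa)$ asserts that there is a coherent sequence for which no closed unbounded
$C\sub\kappa$ satisfies $C\cap\xi=C_\xi$ for all $\xi\in\acc(C)$. Jensen's principle $\square_\lambda$ asserts that
there is a coherent sequence of length $\lambda^+$ whose members have order type at most $\lambda$.
It implies $\square(\lambda^+)$.
\end{defn}

The next lemma combines \cite[Theorem 3.4]{LHL} with \cite[Theorem 4.3]{LHR}.

\begin{lem}[Lambie-Hanson--L\"ucke, Lambie-Hanson--Rinot]\label{subadd}
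Let $\kappa\ge\aleph_2$ be regular, and assume $\square(\kappa)$. There is $d\colon[\kappa]^2\to\omega$ such that:
\begin{enumerate}
\item For all $\alpha<\beta<\gamma<\kappa$,
$$d(\alpha,\gamma)\le\max\{d(\alpha,\beta),d(\beta,\gamma)\},\qquad
d(\alpha,\beta)\le\max\{d(\alpha,\gamma),d(\beta,\gamma)\}.$$
\item For each unbounded $A\sub\kappa$, $d$ is unbounded on $[A]^2$.
\item For all $\delta<\kappa$ and $m<\omega$, the set $D_m(\delta)=\{\eta<\delta:d(\eta,\delta)\le m\}$ is closed in $\delta$.
\end{enumerate}
\end{lem}

We refer to (1) as \emph{subadditivity}. For the rest of this section, fix a regular $\kappa>\fc$ and a function $d$
as in the lemma.

For $x,x'\in2^\omega$, write $x=^*x'$ if $x(m)=x'(m)$ for all but finitely many $m$. Fix
$e_0,e_1,\dots\in2^\omega$ such that $e_i=^*e_j$ only when $i=j$, and let
$$Q_k=\{x\in2^\omega : x=^*e_j\text{ for some }j\ge k\}.$$
The sets $Q_k$ are countable, dense, and closed under finite modifications. They decrease, and $\bigcap_kQ_k=\emptyset$.

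\begin{defn}
Let $\Phi$ be the set of continuous maps $\varphi\colon2^\omega\to2^\omega$ such that $\varphi[Q_k]\sub Q_k$ for all $k$.
A \emph{labeled sequence} is a coherent sequence $\{C_\delta\}_{\delta<\kappa}$, together with \emph{labels}
$\varphi_\delta\in\Phi$, such that $\varphi_\xi=\varphi_\delta$ whenever $\xi\in\acc(C_\delta)$.
\end{defn}

Fix a labeled sequence. No relation between this sequence and $d$ is assumed.
We define $r_\delta(y)\in2^\omega$, for $\delta<y<\kappa$, by a recursion on $\delta$ in the manner of
Todor\v{c}evi\'c's walks on ordinals \cite{Todorcevic}. For $m<\omega$, let $g(\delta,y,m)$ be the least
$\gamma\in C_\delta$ with $D_m(\delta)\cap D_m(y)\sub\gamma$, if there is one. Put
$$r_\delta(y)(m)=\begin{cases}
\varphi_\delta(r_\gamma(y))(m) & \text{if $\gamma=g(\delta,y,m)$ exists and is in $\nacc(C_\delta)$,}\\
0 & \text{otherwise.}
\end{cases}$$
For a uniform ultrafilter $u$ on $\kappa$ and $\alpha<\kappa$, let
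$$d(\alpha,u)=\lim_{y\to u}d(\alpha,y)\in\omega+1,\qquad r_\alpha(u)=\lim_{y\to u}r_\alpha(y)\in2^\omega.$$
The map $u\mapsto(d(\alpha,u),r_\alpha(u))_{\alpha<\kappa}$ is continuous on the compact space of uniform ultrafilters.
Let $K\sub((\omega+1)\times2^\omega)^\kappa$ be its range. Then $K$ is compact, $T_2$, zero-dimensional, and of weight
at most $\kappa$. We use the same letter for a point of $K$ and for an ultrafilter mapped to it. Thus, $d(\alpha,\cdot)$ and
$r_\alpha$ are the coordinate functions on $K$. Both subadditivity inequalities remain true with $u\in K$ in place of $\gamma$.

Consider the zero-sets
$$Z_\alpha=\{u\in K: d(\alpha,u)=\omega\}.$$
They increase, by the first inequality. They differ from $K$, since $y\mapsto d(\alpha,y)$ is constant on a set of
cardinality $\kappa$. They also cover $K$. Indeed, if $u$ is in no $Z_\alpha$, then there are $m$ and an unbounded $A\sub\kappa$ with
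$d(\alpha,u)\le m$ for all $\alpha\in A$, and the second inequality gives $d\le m$ on $[A]^2$, which is impossible.

\begin{defn}
The \emph{height} $h(u)$ of $u\in K$ is the least $\alpha$ with $u\in Z_\alpha$. For $k<\omega$, let
$$X_k=\{u\in K:\cf(h(u))>\omega\text{ and }r_{h(u)}(u)\in Q_k\}.$$
\end{defn}

Clearly, $\bigcap_kX_k=\emptyset$. To verify the other hypotheses of Lemma \ref{criterion}, we study how $r_\delta(u)$ depends on $\delta$.

\begin{lem}\label{step}
Let $u\in K$, $h(u)<\delta<\kappa$, and $\gamma=\min(C_\delta\sm h(u))$.
\begin{enumerate}
\item If $h(u)\in\acc(C_\delta)$, then $r_\delta(u)=^*r_\gamma(u)$.
\item Otherwise, $r_\delta(u)=^*\varphi_\delta(r_\gamma(u))$.
\end{enumerate}
\end{lem}
\begin{proof}
We first note that, for all $\xi<\delta<y$,
\begin{equation}\label{cut}
d(\xi,\delta)\le m<d(\xi,y)\quad\text{implies}\quad D_m(\delta)\cap D_m(y)=D_m(\xi)\cap D_m(y).
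\end{equation}
Indeed, $D_m(\delta)\cap\xi=D_m(\xi)$ by subadditivity, and $\xi\notin D_m(y)$. If some $\eta>\xi$ were in
$D_m(\delta)\cap D_m(y)$, then subadditivity would give $d(\xi,\eta)\le m$, and then $d(\xi,y)\le m$.

Let $\xi=h(u)$. For each $m\ge d(\xi,\delta)$, the hypothesis of \eqref{cut} holds for $u$-almost all $y$.
We consider only such $m$ and $y$.

(1) Here $\gamma=\xi$, $C_\xi=C_\delta\cap\xi$ and $\varphi_\xi=\varphi_\delta$. If $g(\xi,y,m)$ exists, then it is equal to
$g(\delta,y,m)$, and $r_\delta(y)(m)=r_\xi(y)(m)$. If it does not exist, then $g(\delta,y,m)=\xi\in\acc(C_\delta)$, and both values
are $0$. Thus, $r_\delta(u)(m)=r_\xi(u)(m)$.

(2) Here $\gamma\in\nacc(C_\delta)$, and the set $C_\delta\cap\gamma$ is either empty or has a maximum $\eta<\xi$.
By \eqref{cut}, $D_m(\delta)\cap D_m(y)\sub\xi\le\gamma$. If $\eta$ exists, then $d(\eta,u)<\omega$, and for
$m\ge\max\{d(\eta,\delta),d(\eta,u)\}$ we have $\eta\in D_m(\delta)\cap D_m(y)$ for $u$-almost all $y$.
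In either case, for each large enough $m$, $g(\delta,y,m)=\gamma$ for $u$-almost all $y$. As $\varphi_\delta$ is continuous,
$r_\delta(u)(m)=\varphi_\delta(r_\gamma(u))(m)$ for these $m$.
\end{proof}

\begin{lem}\label{up}
Let $\delta\le\beta<\kappa$, with $\delta$ a limit ordinal. There is $\eta<\delta$ such that, for all $k$ and all
$u\in K$ with $\eta<h(u)\le\delta$, if $r_\delta(u)\in Q_k$ then $r_\beta(u)\in Q_k$.
\end{lem}
\begin{proof}
By induction on $\beta$. The case $\beta=\delta$ is trivial, so let $\beta>\delta$.

If $\delta\in\acc(C_\beta)$, then $r_\beta(u)=^*r_\delta(u)$ whenever $h(u)\le\delta$. For $h(u)=\delta$, this is Lemma \ref{step}(1).
For $h(u)<\delta$, that lemma gives the same expression for $r_\beta(u)$ and $r_\delta(u)$, since
$C_\delta=C_\beta\cap\delta$ and $\varphi_\delta=\varphi_\beta$.

Otherwise, $C_\beta\cap\delta$ is bounded in $\delta$. Let $\gamma=\min(C_\beta\sm\delta)$, so that $\delta\le\gamma<\beta$.
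Take $\eta<\delta$ which works for $\gamma$ and is at least $\sup(C_\beta\cap\delta)$. If $\eta<h(u)\le\delta$ and $r_\delta(u)\in Q_k$, then
$r_\gamma(u)\in Q_k$, and by Lemma \ref{step}(2), $r_\beta(u)=^*\varphi_\beta(r_\gamma(u))\in Q_k$.
\end{proof}

\begin{lem}\label{level}
Let $\delta<\kappa$, $\cf(\delta)>\omega$, and $k<\omega$. The set $\{u\in X_k:h(u)=\delta\}$ is the union of a countable family
$\cT$ of compact sets with the following property. If $A\sub K$, $h[A]$ is a cofinal subset of $\delta$, and
$r_\delta[A]\sub Q_k$, then there is $T\in\cT$ such that:
\begin{enumerate}
\item Every $G_\delta$ subset of $K$ including $T$ meets $A$.
\item Every Lindel\"of subspace of $K$ including $A$ meets $T$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\cT$ consist of the closed sets
$$T(q,m)=\{u\in Z_\delta : r_\delta(u)=q,\text{ and }d(\eta,u)\le m\text{ for all }\eta\in D_m(\delta)\},$$
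where $q\in Q_k$ and $m$ is such that $D_m(\delta)$ is cofinal in $\delta$. The points of these sets have height $\delta$, and
are in $X_k$. By subadditivity, for $\alpha<\delta$ and $u\in K$,
\begin{equation}\label{chain}
\max\{d(\alpha,\delta),d(\alpha,u)\}\le m\ \text{ implies }\ d(\eta,u)\le m\text{ for all }\eta\in D_m(\delta)\cap\alpha.
\end{equation}
Let $u\in X_k$ have height $\delta$. The maximum in \eqref{chain} is finite for all $\alpha<\delta$, so it has the same value $m$ for
cofinally many $\alpha$. Then $u\in T(r_\delta(u),m)\in\cT$.

Given $A$, choose for each $\alpha<\delta$ a point $u_\alpha\in A$ with $h(u_\alpha)>\alpha$. There are a cofinal $B\sub\delta$,
$q\in Q_k$ and $m<\omega$ such that $r_\delta(u_\alpha)=q$ and $\max\{d(\alpha,\delta),d(\alpha,u_\alpha)\}=m$ for all $\alpha\in B$.
As $B\sub D_m(\delta)$, the set $T=T(q,m)$ is in $\cT$. The compact sets
$$F_\eta=\overline{\{u_\alpha:\alpha\in B,\ \alpha>\eta\}}\qquad(\eta<\delta)$$
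decrease, and they all meet $A$. By \eqref{chain}, $\bigcap_{\eta<\delta}F_\eta\sub T$.
Each open set including $T$ therefore includes some $F_\eta$. As $\cf(\delta)>\omega$, the same holds for $G_\delta$ sets,
and (1) follows. If $L\supseteq A$ is Lindel\"of, then any countably many of the sets $F_\eta\cap L$ have a common point.
Hence they all do, and (2) follows.
\end{proof}

\begin{lem}\label{bounded}
For all $k<\omega$ and $\delta<\kappa$, the space $X_k\cap Z_\delta$ is Alster.
\end{lem}
\begin{proof}
By induction on $\delta$. If $\cf(\delta)\le\omega$, then $X_k$ has no points of height $\delta$. Thus, $X_k\cap Z_\delta$ is
a countable union of spaces $X_k\cap Z_\alpha$ with $\alpha<\delta$, and is Alster.

Let $\cf(\delta)>\omega$, and consider an Alster cover of $X_k\cap Z_\delta$. We may regard its members as $G_\delta$ subsets of $K$.
For each $T$ in the family $\cT$ of Lemma \ref{level}, choose a member $G_T\supseteq T$ of the cover.
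Let $A=(X_k\cap Z_\delta)\sm\bigcup_{T\in\cT}G_T$. Each $u\in A$ has height less than $\delta$, and $r_\delta(u)\in Q_k$ by
Lemma \ref{up}, applied to the ordinals $h(u)\le\delta$. By Lemma \ref{level}(1), $h[A]$ is not cofinal in $\delta$.
Thus, $A\sub X_k\cap Z_\alpha$ for some $\alpha<\delta$. By the induction hypothesis, countably many further members of the cover
suffice to cover $A$.
\end{proof}

Up to this point the labels were arbitrary. Their purpose is to secure hypothesis (c) of Lemma \ref{criterion}.

\begin{defn}
A limit ordinal $\delta<\kappa$ \emph{$k$-captures} a set $A\sub K$ if
$$\{h(u):u\in A,\ h(u)<\delta,\ r_\delta(u)\in Q_k\}$$
is cofinal in $\delta$. The labeled sequence is \emph{capturing} if, for each $k$, every unbounded subset of $K$ is
$k$-captured by unboundedly many $\delta<\kappa$.
\end{defn}

\begin{prop}\label{capturing}
If the labeled sequence is capturing, then $\bigoplus_kX_k$ is a zero-dimensional productively Lindel\"of $T_3$ space of weight
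at most $\kappa$ which is not powerfully Lindel\"of.
\end{prop}
\begin{proof}
By Lemmas \ref{alster} and \ref{bounded}, only (c) of Lemma \ref{criterion} remains to be checked. Let $L\sub K$ be unbounded and Lindel\"of.
Let $\beta$ be the supremum of a strictly increasing $\omega_1$-sequence of ordinals which $k$-capture $L$. By Lemma \ref{up},
$\beta$ too $k$-captures $L$. Lemma \ref{level}(2), applied to $\beta$ and
$A=\{u\in L:h(u)<\beta,\ r_\beta(u)\in Q_k\}$, shows that $L$ meets $X_k$.
\end{proof}

\subsection{The character of $K$}

The following lemma is needed only for the bound on the character in Theorem \ref{main}(2).

\begin{lem}\label{character}
If $\kappa=\lambda^+$, then $K$ has character at most $\lambda$.
\end{lem}
\begin{proof}
Fix $\xi<\kappa$. As $Z_\xi$ is $G_\delta$ in the compact space $K$, it suffices to show that $w(Z_\xi)\le\lambda$.
For $\alpha\ge\xi$, the function $d(\alpha,\cdot)$ is constant on $Z_\xi$. We show that the functions
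$u\mapsto r_\delta(u)(m)$ have at most $\lambda$ distinct restrictions to $Z_\xi$.

For $\delta>\xi$ and $m<\omega$, let $C=C_\delta\cap\xi$ and $D=D_m(\delta)\cap\xi$. For $y>\xi$, let $g'(y)$ be the least
$\gamma\in C$ with $D\cap D_m(y)\sub\gamma$, if there is one. Put
\begin{align*}
Y_0&=\{y>\xi: g'(y)\text{ exists}\},\\
Y_1&=\{y\in Y_0: g'(y)\in\nacc(C)\text{ and }\varphi_\delta(r_{g'(y)}(y))(m)=1\}.
\end{align*}
These sets depend only on $(C,D,\varphi_\delta,m)$, and there are at most $\lambda$ such quadruples. Indeed, $|\Phi|\le\fc\le\lambda$.
By coherence, $C$ is the union of a finite subset of $\xi$ and some $C_\zeta$, $\zeta\le\xi$. By Lemma \ref{subadd}, the set
$D_m(\delta)\cap(\xi+1)$ is empty or has a maximum $\zeta$, in which case it is $D_m(\zeta)\cup\{\zeta\}$.
Let $\cA$ be the algebra of subsets of $\kappa$ generated by all these sets $Y_0,Y_1$, and by the sets
$\{y>\delta:r_\delta(y)(m)=1\}$ for $\delta\le\xi$ and $m<\omega$. Then $|\cA|\le\lambda$.

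We claim that for all $\delta$ and $m$ there is $Y\in\cA$ such that, for each uniform ultrafilter $u$ with $d(\xi,u)=\omega$,
we have $r_\delta(u)(m)=1$ if and only if $Y\in u$. This is clear for $\delta\le\xi$, and we continue by induction.
Let $\delta>\xi$ and $\gamma=\min(C_\delta\sm\xi)$. By \eqref{cut}, with $\max\{m,d(\xi,\delta)\}$ in place of $m$, we have
$D_m(\delta)\cap D_m(y)\sub\xi$ for $u$-almost all $y$. For these $y$, the ordinal $g(\delta,y,m)$ is $g'(y)$ if $y\in Y_0$, and is
$\gamma$ otherwise. Thus, if $Y_0\in u$, then $r_\delta(u)(m)=1$ exactly when $Y_1\in u$. If $Y_0\notin u$, then $r_\delta(u)(m)$ is
$0$ or $\varphi_\delta(r_\gamma(u))(m)$, according as $\gamma$ is in $\acc(C_\delta)$ or not. By continuity, the last value is determined by a
fixed finite set of coordinates of $r_\gamma(u)$, and the induction hypothesis applies to each of them.
\end{proof}

\section{Choosing the labels}

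\begin{lem}\label{label}
For each $\sigma$-compact $P\sub2^\omega\sm Q_0$ and each $k$, there is $\varphi\in\Phi$ with $\varphi[P\cup Q_0]\sub Q_k$.
\end{lem}
\begin{proof}
Write $P\cup(Q_0\sm Q_k)$ as an increasing union of compact sets $F_m$, and let $Q_k=\{q_n:n<\omega\}$. Choose clopen sets
$V_m\supseteq F_m$ with $q_0,\dots,q_m\notin V_m$. Let $\varphi(x)(m)$ be $e_k(m)$ if $x\in V_m$, and $x(m)$ otherwise.
Then $\varphi$ is continuous, $\varphi(x)=^*e_k$ for $x\in\bigcup_mF_m$, and $\varphi(x)=^*x$ for $x\in Q_k$. In particular,
$\varphi[Q_j]\sub Q_j$ for all $j$.
\end{proof}

The equality $\fb=\fd$, a consequence of CH, says that $\omega^\omega$ has a subset which is well-ordered and cofinal with respect to eventual
domination. Its order type may be taken to be $\fb$, which is a regular cardinal with $\aleph_1\le\fb\le\fc$.

\begin{thm}\label{scale}
Assume that $\fb=\fd$, and that $\square(\kappa)$ holds for a regular $\kappa>\fc$. Then there is a zero-dimensional productively
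Lindel\"of $T_3$ space of weight at most $\kappa$ which is not powerfully Lindel\"of.
\end{thm}
\begin{proof}
Fix $d$ as in Lemma \ref{subadd}. By Proposition \ref{capturing}, it suffices to find a capturing labeled sequence.

The space $2^\omega\sm Q_0$ is homeomorphic to $\omega^\omega$. As $\fb=\fd$, it is the union of an increasing sequence
$\{P_i\}_{i<\fb}$ of $\sigma$-compact sets. Choose $k_i<\omega$, for $i<\fb$, so that each value is taken cofinally often.
By Lemma \ref{label}, there are $\psi_i\in\Phi$ with $\psi_i[P_i\cup Q_0]\sub Q_{k_i}$.

We claim that for each $x\in2^\omega$ there are $j<\fb$ and a set $O$, with $x\in O\sub P_j\cup Q_0$, which is closed under finite
modifications and under all the maps $\psi_i$. For $i<\fb$, let $O_i$ be the closure of $Q_0\cup\{x\}$ under finite modifications and the
maps $\psi_l$, $l<i$. As $|O_i|<\fb$, there is $i'>i$ with $O_i\sub P_{i'}\cup Q_0$. Repeating this step $\omega$ times, we obtain a limit
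ordinal $j<\fb$ with $O_j=\bigcup_{i<j}O_i\sub P_j\cup Q_0$. For $i\ge j$, we have $\psi_i[O_j]\sub Q_0\sub O_j$. Thus, $O=O_j$ is as required.

Rinot \cite[Lemma 3.2]{Rinot} proved that $\square(\kappa)$ provides a coherent sequence such that, for each $i<\kappa$, the set
$$S_i=\{\delta<\kappa:\delta\text{ is a limit ordinal and }\min C_\delta=i\}$$
is stationary. Note that $\acc(C_\delta)\sub S_i$ for $\delta\in S_i$. Let $\varphi_\delta=\psi_i$ if $\delta\in S_i$ and $i<\fb$, and let all other
labels be the identity. This is a labeled sequence.

Let $A\sub K$ be unbounded, and let $k<\omega$. As $\kappa>\fc$ is regular, we may shrink $A$ so that $r_{h(u)}(u)$ has the same value $x$ for all
$u\in A$, and $h[A]$ meets at most one of the sets $S_i$, $i<\fb$. Take $j$ and $O$ for this $x$. By Lemma \ref{step} and induction on $\gamma$,
we have $r_\gamma(u)\in O$ for all $u\in A$ and $\gamma\ge h(u)$.

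Choose $i$ such that $j\le i<\fb$, $k_i=k$, and $h[A]\cap S_i=\emptyset$. There are unboundedly many $\delta\in S_i$ such that
$h[A]\cap\delta$ is cofinal in $\delta$. For such $\delta$, and for $u\in A$ with $h(u)<\delta$, we have $h(u)\notin\acc(C_\delta)$.
By Lemma \ref{step}(2), with $\gamma=\min(C_\delta\sm h(u))$,
$$r_\delta(u)=^*\psi_i(r_\gamma(u))\in\psi_i[O]\sub Q_k.$$
Thus, $\delta$ $k$-captures $A$.
\end{proof}

\begin{cor}\label{chcor}
CH and $\square(\aleph_2)$ imply that there is a zero-dimensional productively Lindel\"of $T_3$ space, of weight $\aleph_2$ and character
$\aleph_1$, which is not powerfully Lindel\"of.
\end{cor}
\begin{proof}
Take the space constructed in Theorem \ref{scale} for $\kappa=\aleph_2$, and apply Lemma \ref{character}. The weight cannot be smaller, by
Lemma \ref{alster}, and neither can the character, by \cite[Theorem 1.4]{TT}.
\end{proof}

For spaces of weight $\aleph_2$ under CH, we obtain the exact consistency strength.

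\begin{cor}
The following are equiconsistent:
\begin{enumerate}
\item There is a weakly compact cardinal.
\item CH holds, and productively Lindel\"of $T_3$ spaces of weight at most $\aleph_2$ are Alster.
\item CH holds, and productively Lindel\"of $T_3$ spaces of weight at most $\aleph_2$ are powerfully Lindel\"of.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem \ref{positive} turns a model of (1) into a model of (2), and (2) implies (3). By Corollary \ref{chcor}, (3) implies that
$\square(\aleph_2)$ fails. By results of Jensen and Todor\v{c}evi\'c \cite[(1.10)]{Todorcevic}, $\aleph_2$ is then weakly compact in $L$.
\end{proof}

To see that large cardinals are needed even when $\fb<\fd$, we choose the labels by a diamond sequence instead.

\begin{thm}\label{diamond}
Assume that $\lambda\ge\fc$ has uncountable cofinality, $2^\lambda=\lambda^+$, and $\square_\lambda$ holds. Then there is a zero-dimensional
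productively Lindel\"of $T_3$ space of weight at most $\lambda^+$ which is not powerfully Lindel\"of.
\end{thm}
\begin{proof}
Let $\kappa=\lambda^+$, and fix $d$ as in Lemma \ref{subadd}. Again, we look for a capturing labeled sequence.

We begin with a standard modification of a $\square_\lambda$-sequence. There is a stationary set $E\sub\kappa$ of ordinals of cofinality $\omega$
such that all $C_\delta$, $\delta\in E$, have the same order type $\theta$. Remove the first $\theta+1$ elements from each $C_\delta$ of order type
greater than $\theta$. The sequence remains coherent, and now $E\cap\acc(C_\delta)=\emptyset$ for all $\delta$. Both properties are preserved if we
next replace $C_\delta$, for each $\delta\in E$, by a cofinal subset of $\delta$ of order type $\omega$.

Shelah \cite{Shelah} proved that, for uncountable $\lambda$, the equality $2^\lambda=\lambda^+$ implies $\diamondsuit(E)$ for each stationary $E\sub\lambda^+$
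consisting of ordinals of cofinality different from $\cf(\lambda)$. By the usual coding, there are $k_\delta<\omega$, $H_\delta\sub\delta$ and
$\sigma_\delta\colon\delta\times\delta\to2^\omega$, for $\delta\in E$, with the following property. For all $k<\omega$, $H\sub\kappa$ and
$\sigma\colon\kappa\times\kappa\to2^\omega$, there are stationarily many $\delta\in E$ with
\begin{equation}\label{guess}
k_\delta=k,\qquad H_\delta=H\cap\delta,\qquad\sigma_\delta=\sigma\rest(\delta\times\delta).
\end{equation}
If $\delta\in E$ and $H_\delta$ is cofinal in $\delta$, choose a countable cofinal $B_\delta\sub H_\delta$. By Lemma \ref{label}, there is
$\varphi_\delta\in\Phi$ mapping the countable set $\sigma_\delta[B_\delta\times C_\delta]$ into $Q_{k_\delta}$. Let all other labels be the identity.
If $\xi\in\acc(C_\delta)$, then neither $\xi$ nor $\delta$ is in $E$, so this is a labeled sequence.

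Let $A\sub K$ be unbounded, $k<\omega$, and $H=h[A]$. For each $\xi\in H$, pick $u_\xi\in A$ of height $\xi$. Take $\sigma$ such that
$\sigma(\xi,\gamma)=r_\gamma(u_\xi)$ for all $\xi\in H$ and $\gamma<\kappa$. Unboundedly many $\delta\in E$ satisfy \eqref{guess} and
$\sup(H\cap\delta)=\delta$. For such $\delta$, for $\xi\in B_\delta$ and for $\gamma=\min(C_\delta\sm\xi)$, Lemma \ref{step}(2) gives
$$r_\delta(u_\xi)=^*\varphi_\delta(\sigma_\delta(\xi,\gamma))\in Q_k.$$
Thus, $\delta$ $k$-captures $A$.
\end{proof}

\begin{cor}\label{measurable}
If there is no inner model with a measurable cardinal, then some productively Lindel\"of $T_3$ space is not powerfully Lindel\"of.
\end{cor}
\begin{proof}
Let $\lambda=\beth_{\omega_1}$. By the Dodd--Jensen Covering Lemma \cite{DJ}, $2^\lambda=\lambda^+$, and the core model computes $\lambda^+$ correctly.
Since $\square_\lambda$ holds in the core model \cite{Welch}, it holds in $V$. Apply Theorem \ref{diamond}.
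\end{proof}

There remains a gap between this lower bound and the strongly compact cardinal of Theorem \ref{positive}.

\begin{prob}
What is the exact consistency strength of a positive answer to Problem \ref{michael}?
Can the hypothesis $\fb=\fd$ be removed from Theorem \ref{scale}?
\end{prob}

\appendix

\section{A remark on the L\'evy collapse}

For an inaccessible $\kappa$, the L\'evy collapse $\Col(\omega_1,{<}\kappa)$ is countably closed and has the $\kappa$-chain condition.
It forces CH and $\kappa=\aleph_2$. The proposition below is an instance of the standard method of lifting elementary embeddings, for which
see \cite{Cummings}. Earlier applications of this method to Lindel\"of spaces can be found in \cite{ST}.

\begin{defn}
Let $\cH$ be a family of countable partial functions from a set $S$ to $\omega$. An \emph{$\cH$-function} is a partial function from $S$ to $\omega$
all of whose countable restrictions are in $\cH$.
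\end{defn}

\begin{prop}[folklore]\label{collapse}
Let $\kappa$ be strongly compact, and let $G$ be generic for $\Col(\omega_1,{<}\kappa)$. The following holds in $V[G]$, for all $S$ and $\cH$ as above.
If each subset of $S$ of cardinality at most $\aleph_1$ is the domain of an $\cH$-function, then some countably closed forcing adds an
$\cH$-function with domain $S$. If $\kappa$ is only weakly compact, then this holds whenever $|S|\le\aleph_2$.
\end{prop}
\begin{proof}
We may assume that $S$ is a cardinal $\lambda\ge\kappa$. In $V$, take the ultrapower by a fine $\kappa$-complete ultrafilter on $[\lambda]^{<\kappa}$.
This gives an elementary embedding $j\colon V\to N$ with critical point $\kappa$, where $N$ is transitive and closed under countable sequences, and a set
$a\in N$ with $j[\lambda]\sub a\sub j(\lambda)$ and $N\models|a|<j(\kappa)$. We have
$$j(\Col(\omega_1,{<}\kappa))\cong\Col(\omega_1,{<}\kappa)\times\mathbb{Q},$$
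where $\mathbb{Q}$ is countably closed in $V$, and hence in $V[G]$. Let $H$ be $\mathbb{Q}$-generic over $V[G]$. As $j$ fixes the conditions in $G$,
it extends in $V[G][H]$ to an elementary embedding $j\colon V[G]\to N[G][H]$.

In $N[G][H]$, the set $a$ has cardinality $\aleph_1$. By elementarity, it is the domain of a $j(\cH)$-function $f'$ there.
Define $f(\alpha)=f'(j(\alpha))$ for $\alpha<\lambda$. Let $c\sub\lambda$ be a countable set in $V[G][H]$. Then $f\rest c$ is a countable set in $V$, and
$j(f\rest c)=f'\rest j[c]\in j(\cH)$. Thus, $f\rest c\in\cH$, and $f$ is an $\cH$-function.

If $\kappa$ is weakly compact and $\lambda=\kappa$, then $\cH\sub V_\kappa$, so $\cH$ has a name included in $V_\kappa$. In $V$, take a transitive model $M$
of ZFC without the power set axiom, of cardinality $\kappa$ and closed under sequences of length less than $\kappa$, which contains $V_\kappa$ and this name.
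By weak compactness, there is an elementary embedding $j\colon M\to N$ with critical point $\kappa$, where $N$ is transitive and closed under sequences
of length less than $\kappa$ \cite[Section 16]{Cummings}. By the chain condition, all subsets of $\kappa\times\omega$ of cardinality at most $\aleph_1$ in
$V[G]$ belong to $M[G]$. Hence $M[G]$ satisfies the hypothesis on $\cH$. Now repeat the argument above, lifting $j$ to $M[G]$ and taking $a=\kappa$.
\end{proof}

\end{document}
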